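\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Ex}{\mathbb E}
\newcommand{\G}{\mathfrak G}
\newcommand{\En}{\mathcal E}
\newcommand{\Hi}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The semigroups that detect martingale cotype]
{The semigroups that detect martingale cotype:\\
a dichotomy in vector-valued Littlewood-Paley-Stein theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

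\begin{abstract}
Mart\'\i nez, Torrea and Xu asked for conditions on a given semigroup
under which its vector-valued Littlewood-Paley-Stein inequalities force
the target space to have martingale cotype or type. We find a necessary
and sufficient condition, valid for all semigroups of positive
$L^1$-$L^\infty$ contractions, symmetric or not. It is the failure of a
Carleson packing estimate for the heat content of sets. When this estimate
fails, the inequalities characterize martingale cotype and type, and the
boundedness of imaginary powers characterizes UMD. When it holds, all the
inequalities are true, with every exponent $q\ge1$, in every
$\theta$-Hilbertian space. There is no intermediate behaviour, even for
scalar functions. The first alternative includes every semigroup that has
a kernel with respect to a nonatomic measure. For a symmetric random walk
on a countable group it occurs exactly when the group is infinite and
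amenable.
\end{abstract}

\keywords{Littlewood-Paley theory, semigroups, martingale cotype and type,
UMD spaces, imaginary powers, amenability}
\subjclass[2020]{46B20; 42B25, 47D07, 60G46}
\maketitle

\section{Introduction and preliminaries}

Let $\B$ be a Banach space, always assumed complex and nonzero. A dyadic
martingale with values in $\B$ is a function
\begin{equation}\label{mart}
M(\xi)=\sum_{k=1}^N\xi_k\,d_k(\xi_1,\dots,\xi_{k-1})
\end{equation}
of $N$ independent uniformly distributed signs. Put
$S_qM=(\sum_k\|d_k\|_\B^q)^{1/q}$, and $M^\sigma=\sum_k\sigma_k\xi_kd_k$ for
$\sigma\in\{-1,1\}^N$. Fix $1<p<\infty$. The space $\B$ has martingale
cotype $q\in[2,\infty)$ when $\|S_qM\|_p\le C\|M\|_p$ for all $M$, and
martingale type $q\in(1,2]$ when $\|M\|_p\le C\|S_qM\|_p$. It is UMD when
$\|M^\sigma\|_p\le C\|M\|_p$ for all $M$ and $\sigma$. These properties do
not depend on $p$, and general martingales lead to the same classes of
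spaces. Martingale type $q$ of $\B$ is equivalent to martingale cotype $q'$
of $\B^*$, and by Khintchine's inequality the cotype estimate is impossible
for $q<2$. We refer to \cite{Pi1,Pi3,HNVW1} for these facts.

\medskip

The three martingale inequalities have counterparts for semigroups. Let
$(\Omega,\mu)$ be a $\sigma$-finite measure space. In this paper a
\emph{semigroup} is a family $\{T_t\}_{t\ge0}$ of positive operators which
are contractions on $L^p(\Omega)$ for all $1\le p\le\infty$ and form a
strongly continuous semigroup on $L^2(\Omega)$. We assume neither
$T_t^*=T_t$ nor $T_t1=1$; adding both gives Stein's symmetric diffusion
semigroups \cite{St}. The adjoints $T_t^*$ again form a semigroup in our
sense. Write $T_t=e^{-tA}$ and $D=A^{1/2}$. The subordinated Poisson
semigroup is
\begin{equation}\label{sub}
P_t=e^{-tD}=\int_0^\infty k_t(u)\,T_u\,du,\qquad
k_t(u)=\frac{t\,e^{-t^2/4u}}{2\sqrt\pi\,u^{3/2}} .
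\end{equation}
As $t\to\infty$ it converges strongly in $L^p$, $1<p<\infty$, to a
projection $F$ onto the fixed points. All these operators act on the
Bochner spaces $L^p_\B(\Omega)$. We set
\[
\Phi(t)=-t\,\partial_tP_t=tDP_t,\qquad
\G_qf=\Big(\int_0^\infty\|\Phi(t)f\|_\B^q\,\frac{dt}t\Big)^{1/q},
\]
and we let the imaginary powers $A^{i\gamma}$ vanish on the fixed points.
For $1<p<\infty$ and $1\le q<\infty$ consider the following inequalities,
in which $L$ is some finite constant:
\begin{align}
\|\G_qf\|_{L^p}&\le L\|f\|_{L^p_\B},&&f\in L^p_\B,\tag{C$_{p,q}$}\\
\|f-Ff\|_{L^p_\B}&\le L\|\G_qf\|_{L^p},&&f\in L^p_\B,\tag{T$_{p,q}$}\\
\|A^{i\gamma}f\|_{L^p_\B}&\le L\|f\|_{L^p_\B},
&&f\in(L^2\cap L^p)\otimes\B,\ |\gamma|\le1.\tag{I$_p$}
\end{align}

Xu \cite{Xu1} discovered that for the Poisson semigroup of the circle the
first two are equivalent to martingale cotype and type $q$. Mart\'\i nez,
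Torrea and Xu \cite{MTX} deduced them from martingale cotype and type for
all symmetric diffusion semigroups. Later Xu removed the subordination
\cite{Xu2}, and then the symmetry and the Markov property \cite{Xu3}. For
every semigroup in our sense and every $1<p<\infty$, one now knows that
\begin{equation}\label{direct}
\begin{gathered}
\text{martingale cotype }q\Rightarrow(\mathrm C_{p,q}),\qquad
\text{martingale type }q\Rightarrow(\mathrm T_{p,q}),\\
\text{UMD}\Rightarrow(\mathrm I_p).
\end{gathered}
\end{equation}
The first two implications are \cite[Theorem 1.2]{Xu3}. The third follows
from the theorem of Hieber and Pr\"uss \cite{HP}, see also
\cite[Theorem 10.7.12]{HNVW2}, which gives $A$ a bounded $H^\infty$
calculus of any angle larger than $\pi/2$ on $L^p_\B$ when $\B$ is UMD.

\medskip

The converse implications depend on the semigroup. At the end of
\cite[Section 2]{MTX} it is asked which conditions on an individual
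semigroup make the first two implications in \eqref{direct} reversible.
That paper settles the Laplace and Ornstein-Uhlenbeck operators on $\R^n$.
Further cases have been treated one at a time, among them Bessel
\cite{BFMT}, Laguerre \cite{BFRST} and Schr\"odinger operators \cite{AST};
see also \cite{BFGM}. The third implication was reversed by
Guerre-Delabri\`ere \cite{GD} for the Laplacian, and in \cite{BCCR} for
Hermite and Laguerre operators. Such proofs rest on Fourier analysis or on
kernel estimates, typically through a local comparison with the classical
semigroup. We are not aware of an earlier general criterion.

\medskip

Our purpose is to answer the question completely. Put
$\Delta(t)=P_t-P_{2t}$ and
\begin{equation}\label{kappa}
\kappa=\sup\ \frac{\sum_{j\in\Z}\la\Delta(2^j)\one_{E_j},\one_{E_j}\ra}
{\mu\big(\bigcup_jE_j\big)} .
\end{equation}
The supremum runs over all families of measurable sets, only finitely many
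of them nonempty, whose union has finite positive measure. We call the
semigroup \emph{branching} if $\kappa=\infty$. The number
$\la P_t\one_E,\one_E\ra$ is the heat that remains in $E$ at time $t$, so
the $j$-th term in \eqref{kappa} is what $E_j$ loses between the times $2^j$
and $2^{j+1}$. A single set can lose its heat only once. Branching means
that a region can be cut in many ways into pieces that lose their heat at
different time scales. A semigroup and its adjoint have the same $\kappa$.

We show in Theorem \ref{main1} that for a branching semigroup all three
implications in \eqref{direct} are equivalences. For any other semigroup the
theory collapses: by Theorem \ref{main2}, the three inequalities then hold
for all $p$ and all $q\ge1$ in every $\theta$-Hilbertian space, and none of
the implications can be reversed. In particular, a semigroup which detects
that $\ell^3$ is not of cotype $2$ detects the martingale cotype, the
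martingale type and the UMD property of every Banach space. For scalar
functions we obtain a zero-one law. Either the exponent $2$ in Stein's
inequality cannot be lowered at all, or it can be lowered to $1$, in which
case the total variation of $t\mapsto P_tf(x)$ is bounded on $L^p$.

\medskip

Section 2 contains the statements and establishes the dichotomy. Its
branching side is a supply of heavily overlapping sets with widely separated
time scales. In section 3 we use these sets to build a copy of an arbitrary
dyadic martingale, which gives the cotype result. Section 4 deduces the type
result, and section 5 treats imaginary powers. In section 6 we check that
branching is automatic when the transition probabilities have no atoms, and
that for random walks on infinite groups it amounts to amenability.

The prototype of our dichotomy is the theorem of Gamlen and Gaudet \cite{GG}
on subsequences of the Haar system. Closest to our result is the theorem of
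Geiss and M\"uller \cite{GM}, by which a subsystem of the Haar system
determines martingale type exactly when its Carleson constant is infinite.
Here no filtration is given, and one has to be extracted from the semigroup.
For this we borrow the level set argument behind Cheeger's inequality, in
the form used by Lawler and Sokal \cite{LS}. The idea of placing the steps
of a martingale at widely separated scales comes from Bourgain \cite{Bo}.

\medskip

We close the introduction with the elementary estimates that will be used.
From \eqref{sub} one reads off $|t^n\partial_t^nk_t|\le C_nk_{t/2}$, and
$k_s\le(s/t)k_t$ for $s\ge t$. Hence, almost everywhere,
\begin{equation}\label{point}
\|t^nD^nP_th\|_\B\le C_nP_{t/2}\|h\|_\B,\qquad
P_s\|h\|_\B\le\frac st\,P_t\|h\|_\B\quad(s\ge t).
\end{equation}
The maximal operator $\mathcal Mh=\sup_tP_t|h|$ is bounded on $L^p$,
$1<p<\infty$, by the Hopf-Dunford-Schwartz theorem. Consequently, for any
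times $t_j>0$,
\begin{equation}\label{FS}
\|(P_{t_j}h_j)_j\|_{L^p(\ell^r)}\le C_p\|(h_j)_j\|_{L^p(\ell^r)},
\qquad1<p<\infty,\ 1\le r\le\infty .
\end{equation}
Indeed, $r=\infty$ is the maximal inequality, $r=1$ is dual to the maximal
inequality for the adjoint semigroup, and the rest is interpolation.
Finally, $A$ is m-accretive on $L^2$. So on $\ker F$ we have von Neumann's
inequality (see \cite[Section 7.1]{Ha}), which in terms of $D$ reads
\begin{equation}\label{vN}
\|\varphi(D)\|_{L^2\to L^2}\le\sup\{|\varphi(z)|:|\arg z|<\pi/4\}
\end{equation}
for bounded holomorphic $\varphi$. The same calculus gives, with strong
convergence in $L^2$,
\begin{equation}\label{repr}
A^{i\gamma}=\frac{2^{2-2i\gamma}}{\Gamma(2-2i\gamma)}
\int_0^\infty t^{-2i\gamma}\,\Phi(t)^2\,\frac{dt}t ,
\end{equation}
where for $\gamma=0$ the left side is $\mathrm{Id}-F$.

\section{A dichotomy for semigroups}

A Banach space is called \emph{$\theta$-Hilbertian} if it is isomorphic to a
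complex interpolation space $[X,H]_\theta$, where $X$ is any Banach space,
$H$ is a Hilbert space and $0<\theta<1$. All $\ell^r$ with $1<r<\infty$ are
of this kind, and so are all superreflexive Banach lattices \cite{Pi2}. Our
results are the following two theorems.

\begin{theorem}\label{main1}
Let the semigroup be branching, let $\B$ be a Banach space and let
$1<p<\infty$.
\begin{itemize}
\item[{\sf i)}] For $1\le q<\infty$, $(\mathrm C_{p,q})$ holds if and only if
$q\ge2$ and $\B$ has martingale cotype $q$.
\item[{\sf ii)}] For $1<q<\infty$, $(\mathrm T_{p,q})$ holds if and only if
$q\le2$ and $\B$ has martingale type $q$.
\item[{\sf iii)}] $(\mathrm I_p)$ holds if and only if $\B$ is UMD.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main2}
If the semigroup is not branching, then every $\theta$-Hilbertian space
satisfies $(\mathrm C_{p,q})$, $(\mathrm T_{p,q})$ and $(\mathrm I_p)$ for all
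$1<p<\infty$ and all $1\le q<\infty$.
\end{theorem}

Together they answer the question of \cite{MTX}.

\begin{corollary}\label{cor}
Fix a semigroup and exponents $1<p<\infty$, $2\le q<\infty$, $1<r\le2$,
$1\le s<2$. The following are equivalent:
\begin{itemize}
\item[{\sf i)}] The semigroup is branching.
\item[{\sf ii)}] Every Banach space satisfying $(\mathrm C_{p,q})$ has
martingale cotype $q$.
\item[{\sf iii)}] Every Banach space satisfying $(\mathrm T_{p,r})$ has
martingale type $r$.
\item[{\sf iv)}] Every Banach space satisfying $(\mathrm I_p)$ is UMD.
\item[{\sf v)}] $(\mathrm C_{p,s})$ is false for scalar functions.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{main1}, {\sf i)} implies the other statements. If {\sf i)}
fails, Theorem \ref{main2} provides counterexamples to all of them:
$\ell^a$ with $q<a<\infty$ for {\sf ii)}, $\ell^a$ with $1<a<r$ for
{\sf iii)}, Bourgain's superreflexive lattice without UMD \cite{Bo} for
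{\sf iv)}, and the scalar field for {\sf v)}.
\end{proof}

The rest of this section proves Theorem \ref{main2} and prepares the proof
of Theorem \ref{main1}. Write $\Phi_j=\Phi(2^j)$. Everything turns on whether
there is a constant $C$ such that
\begin{equation}\label{pivot}
\sum_{j\in\Z}\|\Phi_jf\|_2^2\le C\,\big\|\sup_j|\Phi_jf|\big\|_2^2
\end{equation}
for all real $f\in L^2$ for which the left side is finite. We first show
that this inequality improves itself as far as possible.

\begin{proposition}\label{collapse}
Suppose that \eqref{pivot} holds for the semigroup and for its adjoint. Let
$\B$ be $\theta$-Hilbertian and $1<p<\infty$. Then all finitely supported
sequences $(h_j)$ in $L^p_\B$ satisfy
\begin{equation}\label{infty1}
\Big\|\sum_j\|\Phi_jh_j\|_\B\Big\|_p\le C\,\big\|\sup_j\|h_j\|_\B\big\|_p .
\end{equation}
\end{proposition}

\begin{proof}
We take sequence spaces over a finite set of integers; no constant will
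depend on this set. Let $\Psi(h_j)_j=(\Phi_jh_j)_j$. By \eqref{point} and
\eqref{FS},
\begin{equation}\label{trivial}
\Psi\text{ is bounded on }L^p(\ell^r(X))\text{ for all }1<p<\infty,\
1\le r\le\infty\text{ and all }X .
\end{equation}
Take real $h_j\in L^2$, put $h=\sup_j|h_j|$, and let
$f=\sum_j\eps_j\Phi_jh_j$ with random signs $\eps_j$. Since
$\Phi_k\Phi_j=2^{j+k}D^2P_{2^j+2^k}$, \eqref{point} gives
$|\Phi_k\Phi_jh_j|\le C2^{-|j-k|}\mathcal Mh$. So \eqref{pivot} applies to
$f$, and $\sup_k|\Phi_kf|\le C\mathcal Mh$. Averaging over the signs,
\[
\sum_j\|\Phi_j^2h_j\|_2^2\le\Ex\sum_k\|\Phi_kf\|_2^2\le C\|h\|_2^2 .
\]
Thus $\Psi^2$ maps $L^2(\ell^\infty)$ to $L^2(\ell^2)$. The same statement for
the adjoint semigroup says, by duality, that $\Psi^2$ maps $L^2(\ell^2)$ to
$L^2(\ell^1)$. Hence $\Psi^4$ maps $L^2(\ell^\infty)$ to $L^2(\ell^1)$. By
Krivine's theorem \cite[Theorem 1.f.14]{LT}, a bounded operator between
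Banach lattices has a bounded Hilbert-valued extension. So $\Psi^4$ maps
$L^2(\ell^\infty(H))$ to $L^2(\ell^1(H))$ for each Hilbert space $H$.

Call a pair $(p,X)$ good if some power of $\Psi$ maps $L^p(\ell^\infty(X))$
to $L^p(\ell^1(X))$. Let $(p_1,X_1)$ be good, let $1<p_0<\infty$, let $X_0$ be
any space compatible with $X_1$, and put
$1/p=(1-\theta)/p_0+\theta/p_1$ and $X=[X_0,X_1]_\theta$. By interpolation
with \eqref{trivial}, a fixed power of $\Psi$ maps $L^p(\ell^a(X))$ to
$L^p(\ell^b(X))$ whenever $0\le1/a\le1-\theta$ and $1/b=1/a+\theta$. The
spaces $\ell^a$ are nested, so finitely many applications lead from
$\ell^\infty$ to $\ell^1$. Therefore $(p,X)$ is good. We use this once to
pass from $(2,H)$ to $(2,\B)$, and once more to pass from $(2,\B)$ to
$(p,\B)$. We obtain \eqref{infty1} with $\Phi_j^n$ in place of $\Phi_j$, for
some $n\ge2$.

To return to the first power, use Taylor's formula
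\[
DP_t=\frac1{(n-2)!}\int_t^\infty(s-t)^{n-2}D^nP_s\,ds .
\]
For $2n2^k\le s\le4n2^k$ we have $D^nP_s=2^{-kn}P_{s-n2^k}\Phi_k^n$ and
$P_{s-n2^k}\le3nP_{2^k}$. It follows that
\[
\|\Phi_jh_j\|_\B\le C_n\sum_{i:\,2^i\ge1/(4n)}
2^{-i}P_{2^{j+i}}\|\Phi_{j+i}^nh_j\|_\B .
\]
Sum over $j$. For each $i$ apply \eqref{FS} with $r=1$, and then the bound
for $\Psi^n$ to the shifted sequence. This proves \eqref{infty1}.
\end{proof}

\begin{lemma}\label{conseq}
If \eqref{infty1} holds for a Banach space $\B$ and some $1<p<\infty$, then
$\kappa<\infty$, and $\B$ satisfies $(\mathrm I_p)$, $(\mathrm C_{p,q})$ and
$(\mathrm T_{p,q})$ for all $1\le q<\infty$.
\end{lemma}

\begin{proof}
For $t\in I_j=[2^{j+1},2^{j+2}]$ we have
$\Phi(t)=2^{-j}tP_{t-2^j}\Phi_j$ and $2^{-j}tP_{t-2^j}\le12P_{2^j}$. So
$\G_qf\le12\sum_jP_{2^j}\|\Phi_jf\|_\B$, and $(\mathrm C_{p,q})$ follows from
\eqref{FS} and \eqref{infty1}.

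For a family of functions $h_t$, the same factorization gives
$\int_{I_j}\Phi(t)h_t\frac{dt}t=\Phi_j\tilde h_j$, where
$\|\tilde h_j\|_\B\le12P_{2^j}\int_{I_j}\|h_t\|_\B\frac{dt}t$. Therefore
\[
\Big\|\sum_j\Big\|\int_{I_j}\Phi(t)h_t\,\frac{dt}t\Big\|_\B\Big\|_p
\le C\Big\|\sup_j\int_{I_j}\|h_t\|_\B\,\frac{dt}t\Big\|_p .
\]
Choosing the scalar functions $h_t=\one_{E_{j+1}}$ on $I_j$, we get
$\|\sum_j|\Delta(2^j)\one_{E_j}|\|_p\le C\mu(\bigcup E_j)^{1/p}$. By
H\"older's inequality, $\kappa<\infty$. Choosing
$h_t=t^{-2i\gamma}\Phi(t)f$ and using \eqref{repr}, we get
$\|A^{i\gamma}f\|_p\le C\|\G_qf\|_p$ for $|\gamma|\le1$ and
$f\in(L^2\cap L^p)\otimes\B$. Together with $(\mathrm C_{p,q})$ this yields
$(\mathrm I_p)$. The case $\gamma=0$ and density yield $(\mathrm T_{p,q})$.
\end{proof}

We turn to the case where \eqref{pivot} fails. For real $u\in L^2$ let
\[
\En_t(u)=\la u-P_tu,u\ra .
\]
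This form is the same for the semigroup and its adjoint. We shall use the
following description of it. Let $\Omega_0,\dots,\Omega_n$ be a partition of
$\Omega$ with $\mu(\Omega_a)<\infty$ for $a\ge1$. For $a,b\ge1$ put
\[
\nu_{ab}=\la P_t\one_{\Omega_b},\one_{\Omega_a}\ra,\quad
\nu_{a0}=\mu(\Omega_a)-\sum_{b\ge1}\nu_{ab},\quad
\nu_{0b}=\mu(\Omega_b)-\sum_{a\ge1}\nu_{ab},
\]
and let $\nu_{00}=0$. These numbers are nonnegative, because $P_t$ is a
positive contraction on $L^1$ and $L^\infty$. If $u$ has the value $u_a$ on
$\Omega_a$, with $u_0=0$, then
\begin{equation}\label{form}
2\En_t(u)=\sum_{a,b\ge0}\nu_{ab}(u_a-u_b)^2,\qquad
2\|u\|_2^2=\sum_{a,b\ge0}\nu_{ab}(u_a^2+u_b^2).
\end{equation}

\begin{lemma}\label{cheeger}
For every real $u\in L^2$ and $t>0$,
\[
\tfrac12\En_t(u)\le\int_\R\En_t(\one_{\{u/\lambda>1\}})\,2|\lambda|\,d\lambda
\le\sqrt2\,\|u\|_2\,\En_t(u)^{1/2}.
\]
\end{lemma}

\begin{proof}
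For real numbers $y,z$ we have
\[
\int_\R(\one_{\{y/\lambda>1\}}-\one_{\{z/\lambda>1\}})^2\,2|\lambda|\,d\lambda
=\big|\,y|y|-z|z|\,\big| ,
\]
and this lies between $\frac12(y-z)^2$ and $|y-z|(|y|+|z|)$. For simple $u$
the lemma now follows from \eqref{form} and the Cauchy-Schwarz inequality.
The same identity shows that $u\mapsto\one_{\{u/\lambda>1\}}$ is continuous
from $L^2(\mu)$ to $L^2(\mu\otimes2|\lambda|d\lambda)$, which gives the
general case.
\end{proof}

\begin{proposition}\label{cells}
There are absolute constants $c_0,C_0>0$ with the following property.
Suppose that \eqref{pivot} fails for the semigroup or for its adjoint. Then
for all integers $K,m\ge1$ there are sets $E_1,\dots,E_J$ of finite measure
and times $t_j=2^{-mj}t_0$, with $t_0\in2^\Z$, such that
$W=\sum_j\mu(E_j)>0$ and
\begin{itemize}
\item[{\sf a)}] $\mu(\bigcup_jE_j)\le W/K$;
\item[{\sf b)}] $\sum_j\la\Delta(t_j)\one_{E_j},\one_{E_j}\ra\ge c_0W$;
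\item[{\sf c)}] $\sum_j\En_{2^{-k}t_j}(\one_{E_j})\le C_02^{-k/4}W$ for all
integers $k\ge0$.
\end{itemize}
\end{proposition}

Thus, on average, $E_j$ is almost invariant well before time $t_j$ and loses
a fixed fraction of its heat around that time.

\begin{proof}
The conclusion is the same for the semigroup and its adjoint, so we may
assume that \eqref{pivot} fails for the former. Given $\delta>0$, choose a
real $f$ such that $f_j=\Phi_jf$ satisfies $\sum_j\|f_j\|_2^2=1$ and
$\|\sup_j|f_j|\|_2\le\delta$. Observe that
\[
P_{2^{j+1}}f_j=\tfrac12P_{2^j}f_{j+1},\qquad 2^jDf_j=4\Phi_{j-1}f_{j-1},
\qquad\En_t(f_j)\le t\|f_j\|_2\|Df_j\|_2 .
\]
By the Cauchy-Schwarz inequality, therefore,
\begin{equation}\label{loc}
\sum_j\En_{2^{j+1}}(f_j)\ge\tfrac12,\qquad
\sum_j\En_{2^{j-k}}(f_j)\le C2^{-k}\quad(k\ge0),
\end{equation}
with $C$ absolute. For $\lambda\ne0$ let $E_j^\lambda=\{f_j/\lambda>1\}$.
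Given also $r\in\{0,\dots,m-1\}$, let $j$ run through $r+m\Z$ and define
\[
W=\sum_j\mu(E^\lambda_j),\qquad U=\mu\Big(\bigcup_jE^\lambda_j\Big),\qquad
V_k=\sum_j\En_{2^{j-k}}(\one_{E^\lambda_j})\quad(k\ge-1).
\]
These are functions of $(\lambda,r)$, and $0\le V_k\le W$. Let $\int$ denote
integration against $2|\lambda|d\lambda$ followed by summation over $r$. Then
$\int W=1$ and $\int U\le2m\delta^2$. Lemma \ref{cheeger} and \eqref{loc}
give $\int V_{-1}\ge\frac14$, and $\int V_k\le C2^{-k/2}$ for $k\ge0$. So
\[
Z=W+\frac U{2m\delta^2}+\sum_{k\ge0}2^{k/4}V_k
\]
satisfies $\int Z\le C_1$ with an absolute $C_1$. Hence there is a pair
$(\lambda,r)$ for which $Z<8C_1V_{-1}<\infty$. This strict inequality
survives if we keep only a sufficiently long finite stretch of the
progression $r+m\Z$, and we do so. Since $V_{-1}\le W$, we have $W>0$ and
\[
U\le16C_1m\delta^2W,\qquad V_{-1}\ge\frac W{8C_1},\qquad
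V_k\le8C_12^{-k/4}W\quad(k\ge0).
\]
The first inequality gives {\sf a)} for small $\delta$. By the other two,
$V_{-1}-V_{k_1}\ge W/(16C_1)$ for an absolute integer $k_1$. So
$V_{k_0-1}-V_{k_0}\ge c_0W$ for some $0\le k_0\le k_1$. Attach the time
$2^{j-k_0}$ to the set $E_j^\lambda$, and relabel the sets in order of
decreasing time. As $\En_{2t}(u)-\En_t(u)=\la\Delta(t)u,u\ra$, we get
{\sf b)}. The bound on $V_{k+k_0}$ gives {\sf c)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Properties {\sf a)} and {\sf b)} imply $\kappa\ge c_0K$. So if
$\kappa<\infty$, then \eqref{pivot} holds for the semigroup and for its
adjoint. Proposition \ref{collapse} and Lemma \ref{conseq} finish the proof.
\end{proof}

In the other direction, Proposition \ref{collapse} and Lemma \ref{conseq}
show that $\kappa=\infty$ makes \eqref{pivot} fail for the semigroup or for
its adjoint. Thus \emph{the conclusion of Proposition \ref{cells} holds for
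every branching semigroup}.

\section{Martingale cotype}

We need to know that a function of the slower variables
$u_1,\dots,u_{j-1}$ behaves like a constant at time $t_j$. It is essential
that the bound does not depend on the number $J$ of scales.

\begin{lemma}\label{comm}
Let $t_j=2^{-mj}t_0$ with $m\ge1$, and let $I=\{0,1\}$ or $I=[-1,1]$. Let
$u_1,\dots,u_J\in L^2$ take values in $I$ and satisfy
\[
\sum_j\En_{2^{-k}t_j}(u_j)\le C_02^{-k/4}W\qquad(k\ge0).
\]
Let $\Hi$ be a Hilbert space, let $h_j:I^{j-1}\to\Hi$ be $\Lambda$-Lipschitz
for the $\ell^1$ distance, and put $H_j=h_j(u_1,\dots,u_{j-1})$. Then for
every integer $s\le m$,
\[
\sum_j\big\|P_{2^st_j}(u_jH_j)-H_jP_{2^st_j}u_j\big\|_{L^2_\Hi}^2
\le C\Lambda^22^{(s-m)/4}W ,
\]
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
We claim that for every $t>0$,
\begin{equation}\label{comm1}
\|P_t(u_jH_j)-H_jP_tu_j\|_{L^2_\Hi}\le\Lambda\sum_{i<j}\big(2\En_t(u_i)\big)^{1/2}.
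\end{equation}
By approximation we may assume that the $u_i$ are constant on the pieces of a
partition as in \eqref{form} and vanish on $\Omega_0$. Let $H^a$ be the value
of $H_j$ on $\Omega_a$. Since $|u_j|\le1$ and
$\sum_{b\ge1}P_t\one_{\Omega_b}\le1$, on $\Omega_a$ we have
\[
\|P_t(u_jH_j)-H^aP_tu_j\|^2\le\sum_{b\ge1}\|H^b-H^a\|^2P_t\one_{\Omega_b}.
\]
Also $\int_{\Omega_a}P_t\one_{\Omega_b}\le\nu_{ab}$ for all $a\ge0$. So the
left side of \eqref{comm1} is at most
$(\sum_{a,b}\nu_{ab}\|H^a-H^b\|^2)^{1/2}$, and the claim follows from
Minkowski's inequality and \eqref{form}.

Now take $t=2^st_j$ and write $i=j-d$, so that $t=2^{s-md}t_i$. For fixed $d$
the hypothesis applies with $k=md-s\ge0$. The $\ell^2$ norm in $j$ of the
right side of \eqref{comm1} is therefore at most
$C\Lambda\sum_{d\ge1}2^{(s-md)/8}W^{1/2}$.
\end{proof}

\begin{proposition}\label{cotype}
Let the semigroup be branching, $1<p<\infty$ and $1\le q<\infty$. Suppose
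that
\begin{equation}\label{disc}
\Big\|\Big(\sum_{j\in\Z}\|\Delta(2^j)f\|_\B^q\Big)^{1/q}\Big\|_p
\le L\|f\|_{L^p_\B},\qquad f\in L^p\otimes\B .
\end{equation}
Then $\|S_qM\|_p\le C_{p,q}\,c_0^{-1}L\|M\|_p$ for every dyadic martingale
$M$ in $\B$. Here $C_{p,q}$ depends only on $p$ and $q$, and $C_{q,q}=1$.
\end{proposition}

\begin{proof}
Fix $M$ as in \eqref{mart}. The values of the $d_k$ span a
finite-dimensional subspace $\B_0$, on which we also fix a Euclidean norm.
This second norm serves only to estimate errors. We write $C_M$ for constants
depending only on $M$, $p$ and this norm. Take sets $E_j$ and times $t_j$
from Proposition \ref{cells}, and put
\[
w_j=\Delta(t_j)\one_{E_j},\qquad n(x)=\sum_j\one_{E_j}(x).
\]
Then $|w_j|\le1$ and $\sum_{l\ge0}\mu\{n>l\}=W$. Let
$j_1(x)<\dots<j_{n(x)}(x)$ be the indices $j$ with $x\in E_j$.

Let $\eps_1,\dots,\eps_J$ be independent uniform signs. At the point $x$ we
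ignore the first $l$ sets that contain $x$, and let each of the next $N$
drive one step of $M$. That is, for $l\ge0$ we define
\[
f_l(x,\eps)=\sum_{1\le k\le\min(N,\,n(x)-l)}\eps_{j_{l+k}}\,
d_k(\eps_{j_{l+1}},\dots,\eps_{j_{l+k-1}}).
\]
For fixed $x$ this is distributed as a partial sum of \eqref{mart}, so
\begin{equation}\label{size}
\|f_l(x,\cdot)\|_{L^p(\eps;\B)}\le\|M\|_p\,\one_{\{n>l\}}(x).
\end{equation}
We can also write $f_l=\sum_j\eps_j\one_{E_j}H_{j,l}$. Here, with
$k=1-l+\sum_{i<j}\one_{E_i}(x)$, we put
$H_{j,l}=d_k(\eps_{j_{l+1}},\dots,\eps_{j_{l+k-1}})$ if $1\le k\le N$, and
$H_{j,l}=0$ otherwise. The function $H_{j,l}$ depends only on the $\eps_i$
and $\one_{E_i}(x)$ with $i<j$. It follows that
\[
\Ex\big(\eps_j\Delta(t_j)f_l\,\big|\,\eps_1,\dots,\eps_{j-1}\big)
=\Delta(t_j)(\one_{E_j}H_{j,l}).
\]
By Stein's inequality, applying the $j$-th conditional expectation of a
filtration to the $j$-th term of a sequence is a bounded operation on
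$L^p(\ell^q)$. (It follows from Doob's inequality just as \eqref{FS}
follows from the maximal inequality.) Let $C_{p,q}$ be its bound. We apply it
for each $x$, and then use H\"older's inequality on $\{n>l\}$, \eqref{disc}
and \eqref{size}. Summing over $l$, we get
\begin{equation}\label{upper}
\sum_{l\ge0}\int_{\{n>l\}}
\Big\|\Big(\sum_j\|\Delta(t_j)(\one_{E_j}H_{j,l})\|_\B^q\Big)^{1/q}\Big\|_{L^p(\eps)}
d\mu\le C_{p,q}L\|M\|_pW .
\end{equation}

Next we estimate
$R_{j,l}=\Delta(t_j)(\one_{E_j}H_{j,l})-w_jH_{j,l}$. For given $x$ and $j$,
at most $N$ of the $H_{j,l}$ are nonzero. So $H_j=(H_{j,l})_l$ has norm at
most $C_M$ in $\Hi=\ell^2(L^2(\eps;\B_0))$. As a function on
$\{0,1\}^{j-1}$ it is therefore $2C_M$-Lipschitz. Lemma \ref{comm}, with
$u_j=\one_{E_j}$ and $s=0,1$, gives
\begin{equation}\label{err}
\sum_{j,l}\int_\Omega\|R_{j,l}\|^2_{L^2(\eps;\B)}\,d\mu\le C_M2^{-m/4}W .
\end{equation}
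Since $\|R_{j,l}\|_\B\le C_M$, we also have
$\|R_{j,l}\|_{L^p(\eps;\B)}\le C_M\|R_{j,l}\|_{L^2(\eps;\B)}^\alpha$, where
$\alpha=\min(1,2/p)$.

On the left of \eqref{upper} keep only the points with $n(x)\ge l+N$, and at
those points only the indices $j_{l+1}(x),\dots,j_{l+N}(x)$. The triples
$(x,j,l)$ that remain form a set of measure at most $NW$. By \eqref{err} and
H\"older's inequality, replacing $\Delta(t_j)(\one_{E_j}H_{j,l})$ by
$w_jH_{j,l}$ on this set costs at most $C_M2^{-\alpha m/8}W$. After the
replacement the expression equals
\[
\sum_{l\ge0}\int_{\{n\ge l+N\}}
\Big\|\Big(\sum_{k=1}^N|w_{j_{l+k}(x)}(x)|^q\|d_k\|_\B^q\Big)^{1/q}\Big\|_{L^p(\xi)}
d\mu(x).
\]
By Minkowski's inequality this is at least $\|S_qM\|_p\min_k\beta_k$, where
\[
\beta_k=\sum_{l\ge0}\int_{\{n\ge l+N\}}|w_{j_{l+k}(x)}(x)|\,d\mu(x).
\]
For fixed $x$ and $k$, the index $l+k$ misses fewer than $N$ of the values
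$1,\dots,n(x)$. So {\sf a)} and {\sf b)} of Proposition \ref{cells} give
\[
\beta_k\ge\sum_j\int_{E_j}|w_j|\,d\mu-N\mu\Big(\bigcup_jE_j\Big)
\ge\Big(c_0-\frac NK\Big)W .
\]
We have shown that
$(c_0-N/K)\|S_qM\|_p\le C_{p,q}L\|M\|_p+C_M2^{-\alpha m/8}$. It remains to let
$K$ and $m$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} {\sf i)}]
Since $\Delta(t)=\int_t^{2t}\Phi(s)\frac{ds}s$, the inequality
$(\mathrm C_{p,q})$ implies \eqref{disc} with the same constant. Proposition
\ref{cotype} then shows that $q\ge2$ and that $\B$ has martingale cotype $q$.
The other direction is in \eqref{direct}.
\end{proof}

Note that the constant in Proposition \ref{cotype} is the same for all
branching semigroups.

\section{Duality}

The passage from type to cotype follows the scheme of \cite[Section 3]{MTX}
and \cite{Xu3}. Because Proposition \ref{cotype} asks only for the discrete
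inequality \eqref{disc}, a short direct argument is available.

\begin{proof}[Proof of Theorem \ref{main1} {\sf ii)}]
Assume $(\mathrm T_{p,q})$. Let $(h_j)$ be a finitely supported sequence in
$L^p_\B$, and put $f=\sum_j\Delta(2^j)h_j$, so that $Ff=0$. We have
$\Phi(t)\Delta(2^j)=t\int_{2^j}^{2^{j+1}}D^2P_{t+s}\,ds$. By \eqref{point},
\[
\|\Phi(t)\Delta(2^j)h_j\|_\B\le C2^{-|j-k|}P_{2^{\max(j,k)-1}}\|h_j\|_\B
\qquad(2^k\le t\le2^{k+1}).
\]
Applying \eqref{FS} for each value of $j-k$, we obtain
\[
\|f\|_{L^p_\B}\le L\|\G_qf\|_p\le C_pL\|(h_j)\|_{L^p(\ell^q(\B))}.
\]
For $g\in L^{p'}\otimes\B^*$ this gives
\[
\Big|\sum_j\la\Delta(2^j)^*g,h_j\ra\Big|=|\la g,f\ra|
\le C_pL\|g\|_{L^{p'}_{\B^*}}\|(h_j)\|_{L^p(\ell^q(\B))}.
\]
Taking the supremum over $(h_j)$, we see that the adjoint semigroup satisfies
\eqref{disc} for $\B^*$, $p'$ and $q'$. The adjoint semigroup is branching.
By Proposition \ref{cotype}, $q'\ge2$ and $\B^*$ has martingale cotype $q'$.
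So $\B$ has martingale type $q$. The other direction is in \eqref{direct}.
\end{proof}

\section{Imaginary powers}

To produce a martingale transform we need building blocks on which
$A^{i\gamma}$ acts almost as a scalar. The indicators $\one_{E_j}$ do not have
this property, but the functions $w_j=\Delta(t_j)\one_{E_j}$ do. Their values
are arbitrary numbers in $[-1,1]$, so each sign $\xi_k$ will now be obtained
as the endpoint of a long random walk with steps proportional to $w_j$.

\begin{proof}[Proof of Theorem \ref{main1} {\sf iii)}]
In view of \eqref{direct}, we assume $(\mathrm I_p)$ and prove that $\B$ is
UMD. Fix $M$ as in \eqref{mart} and $\sigma\in\{-1,1\}^N$, and keep the
notation $\B_0$, $C_M$, $\Hi$ of section 3. Extend each $d_k$ to
$[-1,1]^{k-1}$ so that it is affine in every variable. This extends $M$ and
$M^\sigma$ to $[-1,1]^N$. Choose $\eta\in(0,1)$, then an integer $R\ge4$, and
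then an integer $b\ge3$. Apply Proposition \ref{cells} with $m=b^2$ and
$K\ge2(NR+1)/c_0^2$.

\smallskip\noindent\emph{Step 1: a clock.}
We have $|w_j|\le1$ and $\|w_j\|_1\le2\mu(E_j)$. By \eqref{point},
$\|DP_t\|_{L^2\to L^2}\le C/t$, and hence
\begin{equation}\label{wloc}
\|w_j-P_{2^{-k}t_j}w_j\|_2+\|P_{2^kt_j}w_j\|_2\le C2^{-k}\mu(E_j)^{1/2}
\qquad(k\ge0).
\end{equation}
In particular Lemma \ref{comm} applies to $u_j=w_j$, with an absolute constant
in place of $C_0$. Put $\tau_j=\sum_{i<j}w_i^2$ and $\tau=\sum_iw_i^2$. Then
\begin{equation}\label{start}
\sum_{l\ge1}\mu\{\tau>l\}\le\int\tau\,d\mu\le2W .
\end{equation}
By {\sf b)} and the Cauchy-Schwarz inequality, the integral of $\tau$ over
$\bigcup E_j$ is at least $c_0^2W$. Let
$X=\{(x,l):l\ge1,\ \tau(x)>l+NR\}$, with the product of $\mu$ and counting
measure. By {\sf a)} and the choice of $K$,
\begin{equation}\label{finish}
|X|\ge\int_{\bigcup E_j}(\tau-NR-1)\,d\mu\ge\tfrac12c_0^2W .
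\end{equation}

\smallskip\noindent\emph{Step 2: the test functions.}
Let $\omega$ be uniformly distributed in $[0,2\pi]$ and independent of the
signs $\eps_j$, and put $\zeta=e^{i\omega}$. Let
$\rho(s)=\min\big(1,\operatorname{dist}(s,\R\setminus(0,R))\big)$. For
$l\ge1$ and $1\le k\le N$ define
\[
a_j^k=\rho\big(\tau_j-l-(k-1)R\big)\,\one_{\{|\zeta^j-\sigma_k|<\eta\}},
\qquad v_j^k=a_j^kw_j,
\]
\[
Y_0^k=0,\qquad Y_j^k=Y_{j-1}^k+\eps_jv_j^k\big(1-|Y_{j-1}^k|\big),
\qquad Y^k=Y^k_J .
\]
We suppress the dependence on $l$. Set $Y=(Y^1,\dots,Y^N)$ and
\[
f_l=M(Y),\qquad f_l^\sigma=M^\sigma(Y).
\]

Fix $x$, $l$ and $\omega$. The $Y^k$ take values in $[-1,1]$ and have mean
zero. They are independent, since for each $j$ at most one $a_j^k$ is
nonzero. Choose signs $\xi_k$, conditionally independent given $Y$, with
$\Ex(\xi_k|Y)=Y^k$. Then $\xi$ is uniformly distributed on $\{-1,1\}^N$ and
$M(Y)=\Ex(M(\xi)|Y)$. Consequently
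\begin{equation}\label{size2}
\|f_l\|_{L^p(\eps;\B)}\le\|M\|_p\,\one_{\{\tau>l\}} .
\end{equation}
Let $Q_k=\sum_j(v_j^k)^2$. As $\Ex|Y_j^k|$ is nondecreasing in $j$,
\[
1\ge\Ex(Y^k)^2=\sum_j(v_j^k)^2\,\Ex(1-|Y^k_{j-1}|)^2
\ge Q_k\big(1-\Ex|Y^k|\big)^2 .
\]
Therefore
\begin{equation}\label{hit}
\Ex|Y^k-\xi_k|=\Ex\big(1-(Y^k)^2\big)\le2\min(1,Q_k^{-1/2}).
\end{equation}

Suppose now that $(x,l)\in X$, and let $\omega$ vary. The numbers
$e_j=w_j^2\rho(\tau_j-l-(k-1)R)^2$ lie in $[0,1]$. Their sum is at least
$R-3$, because the clock crosses the whole $k$-th window in steps of length at
most $1$. Choose a real trigonometric polynomial $\psi$ with mean $\psi_0>0$
that lies below the indicator of the arc $\{|z-\sigma_k|<\eta\}$. Then
$Q_k\ge\sum_je_j\psi(\zeta^j)$. For each $n\ne0$ the characters $\zeta^{nj}$
are orthonormal in $j$, so the last sum has mean $\psi_0\sum e_j$ and variance
at most $C_\eta\sum e_j$. By Chebyshev's inequality,
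$Q_k\ge\psi_0(R-3)/2$ outside a set of $\omega$ of probability at most
$C_\eta/R$. Since $M^\sigma$ is Lipschitz on $[-1,1]^N$, \eqref{hit} now
gives
\begin{equation}\label{lower}
\|f_l^\sigma(x)\|_{L^p(\eps,\omega;\B)}\ge\|M^\sigma\|_p-C_{M,\eta}R^{-1/(2p)}
\qquad\text{for }(x,l)\in X .
\end{equation}

\smallskip\noindent\emph{Step 3: dependence on the slower scales.}
If $a_j^k\ne0$, the walks $Y^1,\dots,Y^{k-1}$ have reached their final values
by step $j-1$. Hence $f_l=\sum_j\eps_jw_jH_{j,l}$, where
\[
H_{j,l}=\sum_{k=1}^Na_j^k\,\big(1-|Y_{j-1}^k|\big)\,
d_k(Y^1_{j-1},\dots,Y^{k-1}_{j-1}).
\]
In the same way $f_l^\sigma=\sum_j\eps_jw_jH^\sigma_{j,l}$, with an extra
factor $\sigma_k$ in the $k$-th term. At most one term is nonzero, and for it
$|\zeta^j-\sigma_k|<\eta$. So, in either norm of $\B_0$,
\begin{equation}\label{phase}
\|H_{j,l}^\sigma-\zeta^jH_{j,l}\|\le\eta\|H_{j,l}\| .
\end{equation}

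Fix $\omega$, and regard $H_j=(H_{j,l})_l\in\Hi$ as a function of
$w=(w_1,\dots,w_{j-1})\in[-1,1]^{j-1}$. We claim that it is bounded by
$\Lambda$ and $\Lambda$-Lipschitz for the $\ell^1$ distance, where $\Lambda$
depends only on $M$ and $R$. Boundedness is clear, since $H_{j,l}\ne0$ for at
most $NR$ values of $l$. So it suffices to compare two points $w,w'$ at
distance $\delta\le\frac12$. Then $|\tau_i-\tau'_i|\le2\delta\le1$ for
$i\le j$. Fix $l$ and $k$, drop the index $k$, and put $s=l+(k-1)R$. For
$i<j$,
\[
|v_i-v_i'|\le|w_i-w_i'|+2\delta|w_i|\one_{\{s-1\le\tau_i\le s+R+1\}} .
\]
Thus $\sum_{i<j}(v_i-v_i')^2\le C_R\delta^2$, while
$\sum_{i<j}v_i^2\le R+1$. The recursion for $Y_i$ gives
\[
\Ex|Y_i-Y_i'|^2\le(1+2v_i^2)\,\Ex|Y_{i-1}-Y_{i-1}'|^2+2(v_i-v_i')^2 ,
\]
and so $\Ex|Y_{j-1}-Y'_{j-1}|^2\le2e^{2(R+1)}C_R\delta^2$. Finally,
$H_{j,l}$ is a $C_M$-Lipschitz function of
$(\tau_j,Y_{j-1}^1,\dots,Y^N_{j-1})$, and at most $2NR$ values of $l$ are
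involved. This proves the claim.

\smallskip\noindent\emph{Step 4: the action of an imaginary power.}
Let $\gamma=\omega/(2m\log2)$, so that $0\le\gamma\le\min(1,C/b^2)$. Since
$t_0=2^{mj}t_j$,
\[
U_\omega:=t_0^{2i\gamma}A^{i\gamma}=\zeta^j(t_jD)^{2i\gamma}
\qquad\text{for every }j .
\]
Put $g_j=w_jH_j\in L^2_\Hi$ and $\Pi_j=P_{2^{-b}t_j}-P_{2^bt_j}$. By
orthogonality in $\eps$ and \eqref{start},
\begin{equation}\label{gsum}
\sum_j\|g_j\|_2^2=\sum_l\|f_l\|^2_{L^2(\mu\otimes\eps;\B_0)}\le C_MW .
\end{equation}
By \eqref{wloc}, Step 3 and Lemma \ref{comm} with $s=\pm b$,
\[
\sum_j\|g_j-\Pi_jg_j\|_2^2\le C\Lambda^2\big(4^{-b}+2^{(b-b^2)/4}\big)W
\le C\Lambda^2b^{-2}W .
\]
For $|\arg z|<\pi/4$ we have
\[
|z^{2i\gamma}-1|\le C\gamma\big(1+\big|\log|z|\big|\big),\qquad
|e^{-2^{-b}z}-e^{-2^bz}|\le C\min\big(2^b|z|,\,1,\,2^b/|z|\big).
\]
So \eqref{vN} gives $\|(U_\omega-\zeta^j)\Pi_j\|\le C\gamma b\le C/b$ and
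$\|U_\omega\|\le C$ on $L^2$, hence also on $L^2_\Hi$. It follows that
$\sum_j\|(U_\omega-\zeta^j)g_j\|_2^2\le C_{M,R}\,b^{-2}W$. The terms of
\[
U_\omega f_l-f_l^\sigma=\sum_j\eps_j\Big[(U_\omega-\zeta^j)(w_jH_{j,l})
+w_j\big(\zeta^jH_{j,l}-H^\sigma_{j,l}\big)\Big]
\]
are orthogonal in $\eps$. Using \eqref{phase} and \eqref{gsum}, we conclude
that for every $\omega$,
\begin{equation}\label{close}
\sum_l\|U_\omega f_l-f_l^\sigma\|^2_{L^2(\mu\otimes\eps;\B)}
\le\big(C_M\eta^2+C_{M,R}\,b^{-2}\big)W .
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
Let $(x,l)$ be distributed according to the normalized measure of $X$,
independently of $(\eps,\omega)$. Consider the random variables
$Z_1=\|U_\omega f_l(x)\|_\B$ and $Z_2=\|f^\sigma_l(x)\|_\B$. From
$(\mathrm I_p)$, \eqref{size2}, \eqref{start} and \eqref{finish} we get
\[
\|Z_1\|_p\le(4/c_0^2)^{1/p}L\|M\|_p .
\]
By \eqref{close} and \eqref{finish},
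$\|Z_1-Z_2\|_2\le C_M\eta+C_{M,R}/b$. As $0\le(Z_2-Z_1)_+\le Z_2\le C_M$, it
follows that $\|Z_2\|_p\le\|Z_1\|_p+C_M\|Z_1-Z_2\|_2^\alpha$, with
$\alpha=\min(1,2/p)$. Together with \eqref{lower} this gives
\[
\|M^\sigma\|_p\le(4/c_0^2)^{1/p}L\|M\|_p+C_{M,\eta}R^{-1/(2p)}
+C_M\big(\eta+C_{M,R}/b\big)^\alpha .
\]
Let $b\to\infty$, then $R\to\infty$, and finally $\eta\to0$. We obtain
$\|M^\sigma\|_p\le(4/c_0^2)^{1/p}L\|M\|_p$, so $\B$ is UMD. This completes
the proof of Theorem \ref{main1}.
\end{proof}

\section{Diffusions and random walks}

Branching is easy to verify, because in \eqref{kappa} one may use the same
set for a whole block of consecutive indices. The sum over the block
telescopes. So if $k_1<\dots<k_{n+1}$ are integers and $E^1,\dots,E^n$ are
subsets of a set $S$ with $0<\mu(S)<\infty$, then
\begin{equation}\label{blocks}
\kappa\ge\frac1{\mu(S)}\sum_{i=1}^n
\big\la(P_{2^{k_i}}-P_{2^{k_{i+1}}})\one_{E^i},\one_{E^i}\big\ra .
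\end{equation}
No control of the lengths of the blocks is required.

We begin with small times. If $\Omega$ is a standard Borel space, $P_t$ is
given by a sub-Markovian kernel $\pi_t(x,dy)$.

\begin{theorem}\label{diffuse}
Let $\Omega$ be a standard Borel space. Suppose that for some set $S$ of
finite measure, $\int_S\pi_{2^k}(x,\{x\})\,d\mu(x)$ does not tend to $\mu(S)$
as $k\to-\infty$. Then the semigroup is branching. In particular, this is so
if $\pi_t(x,\{x\})=0$ for all $t>0$ and all $x$ in a set of positive measure.
\end{theorem}

\begin{proof}
Take a finite partition $S_1,\dots,S_n$ of $S$. Let $E$ be the union of a
random collection of its pieces, each chosen independently with probability
$\frac12$. Then
\begin{align*}
\Ex\,\En_t(\one_E)
&=\tfrac12\mu(S)-\tfrac14\la P_t\one_S,\one_S\ra
-\tfrac14\sum_a\la P_t\one_{S_a},\one_{S_a}\ra\\
&\ge\tfrac14\Big(\mu(S)-\sum_a\la P_t\one_{S_a},\one_{S_a}\ra\Big).
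\end{align*}
Along a refining sequence of partitions that separates points, the last sum
decreases to $\int_S\pi_t(x,\{x\})\,d\mu$. Hence there are $c>0$ and
arbitrarily small $t\in2^\Z$ for which some $E\subset S$ has
$\En_t(\one_E)\ge2c$. For this fixed $E$, strong continuity gives
$\la(P_s-P_t)\one_E,\one_E\ra\ge c$ for all sufficiently small $s$. Repeating
the choice at smaller and smaller times, we get $\kappa\ge nc/\mu(S)$ for
every $n$ from \eqref{blocks}.
\end{proof}

So Theorem \ref{main1} applies to every semigroup given by a jointly
measurable kernel with respect to a nonatomic measure on a standard space,
without any estimate on that kernel. This covers the heat semigroup of any
Riemannian manifold, Schr\"odinger semigroups with nonnegative locally
integrable potentials, the Markovian Bessel, Laguerre and Jacobi semigroups,
and Brownian motion on the Sierpi\'nski gasket. Theorem \ref{diffuse} also
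covers the infinite-dimensional Ornstein-Uhlenbeck semigroup and all
nontrivial measure-preserving flows.

\medskip

For a random walk, branching can only come from large times. Let $G$ be a
countable group with counting measure, and let $\vartheta$ be a symmetric
probability measure whose support generates $G$. Put
$Qf(x)=\sum_g\vartheta(g)f(xg)$ and $T_t=e^{-t(\mathrm{Id}-Q)}$.

\begin{theorem}\label{groups}
This semigroup is branching if and only if $G$ is infinite and amenable. In
all other cases, every Banach space satisfies $(\mathrm C_{p,q})$,
$(\mathrm T_{p,q})$ and $(\mathrm I_p)$ for all $1<p<\infty$ and
$1\le q<\infty$.
\end{theorem}

\begin{proof}
The operator $D=(\mathrm{Id}-Q)^{1/2}$ is an absolutely convergent power
series in $Q$. So $\|\Phi(t)\|\le Ct$ on $L^p_\B$ for every $\B$. If $G$ is
not amenable, Kesten's theorem \cite{Ke} gives $\|Q\|<1$ on $\ell^2(G)$, and
hence on $\ell^p(G)$. Then $\|P_t\|\le e^{-ct}$ on $\ell^p(G)$, and
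\eqref{point} gives $\|\Phi(t)\|\le Ce^{-ct/2}$ on $L^p_\B$. If $G$ is finite,
the matrix $\Phi(t)$ also decays exponentially. In both cases
$\sum_j\|\Phi_j\|<\infty$ on $L^p_\B$. So \eqref{infty1} holds, and Lemma
\ref{conseq} applies.

Now let $G$ be infinite and amenable. Write
$P_tf(x)=\sum_g\pi_t(g)f(xg)$, where $\pi_t$ is a probability measure. There
are no nonzero fixed points in $\ell^2(G)$, so $\pi_t(g)\to0$ as $t\to\infty$.
Take independent standard Gaussian variables $(N_y)_{y\in G}$. For a finite
nonempty $V\subset G$, consider the random set
$E_V=\{x:\sum_{y\in xV}N_y>0\}$. The probability that both $x$ and $xg$ belong
to $E_V$ is
\[
a_V(g)=\frac14+\frac1{2\pi}\arcsin\frac{|V\cap gV|}{|V|} .
\]
Put $b_V(t)=\sum_g\pi_t(g)a_V(g)$. For fixed $t$, $b_V(t)\to\frac12$ as $V$
runs through a left F\o lner sequence. For fixed $V$, $b_V(t)\to\frac14$ as
$t\to\infty$. So we can choose inductively integers $k_1<k_2<\cdots$ and sets
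$V_i$ with $b_{V_i}(2^{k_i})-b_{V_i}(2^{k_{i+1}})>\frac15$. For a finite
nonempty $S\subset G$,
\[
\frac1{|S|}\,\Ex\la P_t\one_{E_V\cap S},\one_{E_V\cap S}\ra
=\sum_g\pi_t(g)a_V(g)\frac{|S\cap Sg^{-1}|}{|S|},
\]
and this tends to $b_V(t)$ as $S$ runs through a right F\o lner sequence.
Taking expectations in \eqref{blocks} with $E^i=E_{V_i}\cap S$, we find
$\kappa\ge n/5$ for every $n$.
\end{proof}

We finish with two remarks and a question.

\begin{remark}
Branching cannot be read off from the spectrum. Let
$\Omega=(0,\infty)\times\{-1,1\}$ and
$Af(y,\pm1)=\frac y2\big(f(y,\pm1)-f(y,\mp1)\big)$. This generates a symmetric
diffusion semigroup, and the spectrum of $A$ is $[0,\infty)$, as for the
Laplacian on $\R^n$. However,
$\la\Delta(t)\one_E,\one_E\ra\le\int_E(e^{-t\sqrt y}-e^{-2t\sqrt y})\,d\mu$,
so $\kappa\le1$.
\end{remark}

\begin{remark}
Let $\{T_t\}$ be a symmetric diffusion semigroup, and let $\G^T_q$ be the
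$g$-function defined with $T_t$ instead of $P_t$. Statement {\sf ii)} of
Corollary \ref{cor} remains equivalent to branching when $\G_q$ is replaced by
$\G_q^T$. One direction follows from $\G_q\le C\G_q^T$, a consequence of
\eqref{sub}. For the other, suppose that the semigroup is not branching. For
$t=u4^j$ with $1\le u\le4$ we have $tAT_t=\Phi_j\psi_u(2^jD)$, where
$\psi_u(z)=uze^{z-uz^2}$. The sums $\sum_j\psi_u(2^jz)^2$ are bounded
uniformly in $z\ge0$ and $u$. So the spectral theorem and \eqref{infty1} show
that $\G_1^T$ is bounded on $L^2(\ell^2)$. By \cite{Xu2}, $\G^T_{q_0}$ is
bounded on $L^{p_0}(\ell^{q_0})$ for $1<p_0<\infty$ and $2\le q_0<\infty$.
Interpolate with a small $\theta>0$, where $1/p=\theta/2+(1-\theta)/p_0$ and
$1/q=\theta+(1-\theta)/q_0$. Then $\G_q^T$ is bounded on $L^p(\ell^a)$ with
$1/a=1/q-\theta/2$, although $\ell^a$ does not have cotype $q$.
\end{remark}

For a branching semigroup, Theorem \ref{main1} identifies exactly the Banach
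spaces that satisfy each inequality. For the other semigroups we have shown
only that this class contains all $\theta$-Hilbertian spaces, and sometimes
all Banach spaces.

\medskip\noindent{\bf Problem.} \emph{For which semigroups that are not
branching does $(\mathrm C_{p,q})$ hold in every Banach space?}

\begin{thebibliography}{HNVW2}

\bibitem[AST]{AST} Abu-Falahah, I., Stinga, P.R., Torrea, J.L., Square
functions associated to Schr\"odinger operators, \emph{Studia Math.}
\textbf{203} (2011), 171--194.

\bibitem[BCCR]{BCCR} Betancor, J.J., Castro, A.J., Curbelo, J.,
Rodr\'\i guez-Mesa, L., Characterization of UMD Banach spaces by imaginary
powers of Hermite and Laguerre operators, \emph{Complex Anal. Oper. Theory}
\textbf{7} (2013), 1019--1048.

\bibitem[BFGM]{BFGM} Betancor, J.J., Fari\~na, J.C., Galli, V., Molina, S.M.,
Uniformly convex and smooth Banach spaces and $L^p$-boundedness properties of
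Littlewood-Paley and area functions associated with semigroups,
arXiv:1904.05641.

\bibitem[BFMT]{BFMT} Betancor, J.J., Fari\~na, J.C., Mart\'\i nez, T., Torrea,
J.L., Riesz transform and $g$-function associated with Bessel operators and
their appropriate Banach spaces, \emph{Israel J. Math.} \textbf{157} (2007),
259--282.

\bibitem[BFRST]{BFRST} Betancor, J.J., Fari\~na, J.C., Rodr\'\i guez-Mesa, L.,
Sanabria, A., Torrea, J.L., Lusin type and cotype for Laguerre $g$-functions,
\emph{Israel J. Math.} \textbf{182} (2011), 1--30.

\bibitem[Bo]{Bo} Bourgain, J., Some remarks on Banach spaces in which
martingale difference sequences are unconditional, \emph{Ark. Mat.}
\textbf{21} (1983), 163--168.

\bibitem[GG]{GG} Gamlen, J.L.B., Gaudet, R.J., On subsequences of the Haar
system in $L_p[0,1]$ $(1<p<\infty)$, \emph{Israel J. Math.} \textbf{15}
(1973), 404--413.

\bibitem[GM]{GM} Geiss, S., M\"uller, P.F.X., Haar type and Carleson
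constants, \emph{Bull. London Math. Soc.} \textbf{40} (2008), 432--438.

\bibitem[GD]{GD} Guerre-Delabri\`ere, S., Some remarks on complex powers of
$(-\Delta)$ and UMD spaces, \emph{Illinois J. Math.} \textbf{35} (1991),
401--407.

\bibitem[Ha]{Ha} Haase, M., \emph{The Functional Calculus for Sectorial
Operators}, Birkh\"auser, Basel, 2006.

\bibitem[HP]{HP} Hieber, M., Pr\"uss, J., Functional calculi for linear
operators in vector-valued $L^p$-spaces via the transference principle,
\emph{Adv. Differential Equations} \textbf{3} (1998), 847--869.

\bibitem[HNVW1]{HNVW1} Hyt\"onen, T., van Neerven, J., Veraar, M., Weis, L.,
\emph{Analysis in Banach Spaces, Volume I}, Springer, Cham, 2016.

\bibitem[HNVW2]{HNVW2} Hyt\"onen, T., van Neerven, J., Veraar, M., Weis, L.,
\emph{Analysis in Banach Spaces, Volume II}, Springer, Cham, 2017.

\bibitem[Ke]{Ke} Kesten, H., Full Banach mean values on countable groups,
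\emph{Math. Scand.} \textbf{7} (1959), 146--156.

\bibitem[LS]{LS} Lawler, G.F., Sokal, A.D., Bounds on the $L^2$ spectrum for
Markov chains and Markov processes: a generalization of Cheeger's inequality,
\emph{Trans. Amer. Math. Soc.} \textbf{309} (1988), 557--580.

\bibitem[LT]{LT} Lindenstrauss, J., Tzafriri, L., \emph{Classical Banach
Spaces II}, Springer, Berlin, 1979.

\bibitem[MTX]{MTX} Mart\'\i nez, T., Torrea, J.L., Xu, Q., Vector-valued
Littlewood-Paley-Stein theory for semigroups, \emph{Adv. Math.} \textbf{203}
(2006), 430--475.

\bibitem[Pi1]{Pi1} Pisier, G., Martingales with values in uniformly convex
spaces, \emph{Israel J. Math.} \textbf{20} (1975), 326--350.

\bibitem[Pi2]{Pi2} Pisier, G., Some applications of the complex interpolation
method to Banach lattices, \emph{J. Analyse Math.} \textbf{35} (1979),
264--281.

\bibitem[Pi3]{Pi3} Pisier, G., \emph{Martingales in Banach Spaces}, Cambridge
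University Press, Cambridge, 2016.

\bibitem[St]{St} Stein, E.M., \emph{Topics in Harmonic Analysis Related to the
Littlewood-Paley Theory}, Princeton University Press, Princeton, 1970.

\bibitem[Xu1]{Xu1} Xu, Q., Littlewood-Paley theory for functions with values
in uniformly convex spaces, \emph{J. reine angew. Math.} \textbf{504} (1998),
195--226.

\bibitem[Xu2]{Xu2} Xu, Q., Vector-valued Littlewood-Paley-Stein theory for
semigroups II, \emph{Int. Math. Res. Not.} (2020), no.~21, 7769--7791.

\bibitem[Xu3]{Xu3} Xu, Q., Holomorphic functional calculus and vector-valued
Littlewood-Paley-Stein theory for semigroups, \emph{J. Eur. Math. Soc.};
arXiv:2105.12175.

\end{thebibliography}
\end{document}
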